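\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\title{Short proofs for the planar Neumann--Poincar\'e\\ inverse spectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of a planar domain can be read from its Neumann--Poincar\'e spectrum? Ammari and Colbrook gave two answers. Two strictly convex lemniscates can have similar operators without being M\"obius equivalent. On a suitable cone of nearly circular domains, however, $m$ eigenvalues determine $m$ Laurent coefficients, with Lipschitz stability up to the disk. We give simpler proofs of both theorems in full, starting from the kernel of the operator in the exterior conformal coordinate. Stability follows from the chain rule, because the differential of a simple eigenvalue does not change when the operator is rescaled. Neither the Grunsky representation nor estimates for eigenvectors are needed, and the argument allows complex tails with $C^1$ parameter dependence. For the lemniscates, the similarity is a sum of three rotations of the circle, and Schwarz reflection excludes M\"obius equivalence.
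\end{abstract}

\section{Introduction}\label{sec:intro}
Schiffer observed that M\"obius transformations preserve the eigenvalues of the planar Neumann--Poincar\'e (NP) operator \cite{Schiffer}. What else is lost in passing from a domain to its spectrum, and when can the domain be recovered? Ammari and Colbrook \cite{AC} recently proved a nonuniqueness theorem and a stable recovery theorem. The second is the one they call their main theorem. We reprove both, with the same hypotheses and conclusions, as Theorems~\ref{thm:counter} and~\ref{thm:main}.

For a smooth bounded Jordan domain $D$ with outward normal $\nu$, put
\[
 K_D^*[\varphi](x)=\frac1{2\pi}\int_{\partial D}\frac{(x-y)\cdot\nu_x}{|x-y|^2}\varphi(y)\dd s_y .
\]
This operator preserves the mean-zero space $H_0^{-1/2}(\partial D)$, where it is compact and self-adjoint for an equivalent inner product \cite{KPS}. Its positive eigenvalues on that space are written $\lambda_1\ge\lambda_2\ge\cdots$, with multiplicity. A finite list is continued by zeros.

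The conformal description of the spectrum goes back to \cite{Schiffer}; Jung and Lim \cite{JL} give its form in terms of the Grunsky matrix. The kernel in an analytic parametrisation is studied in \cite{AKM}, and first-order splitting of the eigenvalues at the disk in \cite{Grieser,APRYZ}. Reducible differences $P(x)-Q(y)$ are the subject of \cite{Fried,CNC}, and transplantation for planar drums that of \cite{BCDS}.

The difficulty in the recovery theorem is that all spectral gaps close at the disk. The proof in \cite{AC} passes to the Grunsky operator, expands it in Hilbert--Schmidt norm, and compares eigenvalues, eigenvectors and derivatives with those of a finite matrix, keeping track of the gaps. We avoid these estimates. A simple eigenvalue $\ell(X)$ is a smooth function of the operator $X$, homogeneous of degree one, so $D\ell(X)=D\ell(X/t)$ for $t>0$. If the domain is at distance about $t$ from the disk, its NP operator divided by $t$ is close to one fixed operator, whose gaps are open. The chain rule then gives the limit of the spectral differential. Self-adjointness is not used in this step, so we can work with the integral kernel itself. We keep from \cite{AC} the divided difference, the matrix $L$ with its antitriangular determinant, and the final integration along segments.

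For the counterexample, the polynomials, their factorisation, the intertwining map and the use of a logarithmic derivative are all from \cite{AC}. In conformal coordinates that map turns out to be a Fourier multiplier. This removes the incidence matrix, the difference-set computation and the continuation of incidences. A reflection argument replaces Eisenstein's criterion, the intersection of algebraic curves and the comparison of coefficient matrices. The factorisation it produces is an instance of a theorem of Cartwright \cite{Cartwright} (see \cite[Section~2.1]{OP}), which we do not need to invoke.

Section~\ref{sec:kernel} computes the kernel. Section~\ref{sec:counter} treats the lemniscates and Section~\ref{sec:class} proves the recovery theorem; these two sections are independent. Section~\ref{sec:conclusion} records what the method leaves open. No result of \cite{AC} is assumed.

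\section{The kernel in conformal coordinates}\label{sec:kernel}
Let $\T$ be the unit circle, with normalised arclength $\sigma$. Suppose that $\Psi$ is holomorphic and injective on $\{|w|>\rho\}$ for some $\rho<1$, with a simple pole at infinity. Then $\Psi$ maps $\{|w|>1\}$ onto the exterior of an analytic Jordan domain $D$. The outward normal at $\Psi(w)$ is $w\Psi'(w)/|\Psi'(w)|$. Hence the curvature is positive, and $D$ is strictly convex, if
\begin{equation}\label{eq:convex}
 \Re\bigl(1+w\Psi''(w)/\Psi'(w)\bigr)>0\qquad(w\in\T).
\end{equation}

The map $U\varphi=|\Psi'|\,(\varphi\circ\Psi)$ is an isomorphism $H^s(\partial D)\to H^s(\T)$ for every real $s$, and it respects the mean-zero condition. Since $(x-y)\cdot\nu/|x-y|^2=\Re(\nu/(x-y))$, the operator $UK_D^*U^{-1}$ has kernel
\begin{equation}\label{eq:kernel}
 \kappa(w,z)=\Re\frac{w\Psi'(w)}{\Psi(w)-\Psi(z)}
 =\frac12+\Re\frac{w\,\partial_wq}{q},
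 \qquad q(w,z)=\frac{\Psi(w)-\Psi(z)}{w-z},
\end{equation}
with respect to $\sigma$. The second equality uses $\Re(w/(w-z))=1/2$ on $\T$.

The function $q$ has no zeros, so $\kappa$ is smooth on $\T\times\T$. Generalised eigenfunctions for nonzero eigenvalues are therefore smooth. Thus these eigenvalues, with their algebraic multiplicities, may be computed on the space $L_0^2(\T)$ of complex mean-zero functions. There the constant $1/2$ in \eqref{eq:kernel} contributes nothing.

\section{The isospectral lemniscates}\label{sec:counter}
Put $d=i\sqrt7$, $\alpha=-(1+d)/2$ and $\beta=(-5+d)/14$, and let
\[
 P(z)=z^7+\alpha z^4+\beta z+i,\qquad Q(z)=z^7+\bar\alpha z^4+\bar\beta z+i .
\]

\begin{theorem}[Isospectral lemniscates {\cite[Theorem~2.1]{AC}}]\label{thm:counter}
For every $R\ge4096$, the sets $D_P=\{|P|<R\}$ and $D_Q=\{|Q|<R\}$ are strictly convex analytic Jordan domains. A single map $V$ is an isomorphism $H^s(\partial D_P)\to H^s(\partial D_Q)$ for all $s\in\R$ and satisfies $VK_{D_P}^*=K_{D_Q}^*V$. The two boundaries are not equivalent under any M\"obius transformation, holomorphic or antiholomorphic. As $R\to\infty$, the curves $R^{-1/7}\partial D_P$ and $R^{-1/7}\partial D_Q$ tend to $\T$ in $C^k$ for each $k$.
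\end{theorem}

\begin{proof}
\emph{1. Conformal maps and convexity.}
Let $p$ be $P$, $Q$ or $P^\#(z)=\overline{P(\bar z)}$. From $|\alpha|<3/2$ and $|\beta|<1/2$, the triangle inequality shows that the zeros $z_1,\dots,z_7$ of $p$ lie in $|z|<3/2$, and that $|p|\le2311$ on $|z|\le3$. Choose $\rho<1$ with $R\rho^7>2311$. Then $\{|p|>R\rho^7\}\subset\{|z|>3\}$, and on this set
\[
 (p/R)^{1/7}=R^{-1/7}z\prod_j(1-z_j/z)^{1/7}
\]
is single-valued. With infinity included, it is a proper map onto $\{|w|>\rho\}\cup\{\infty\}$ with exactly one pole, which is simple. It is therefore conformal. Its inverse $\Psi_p$ is the exterior map of $\{|p|<R\}$, and
\begin{equation}\label{eq:root}
 p(\Psi_p(w))=Rw^7,\qquad \Psi_p(w)=R^{1/7}w+O(1).
\end{equation}
The $O(1)$ term is a fixed bounded holomorphic function of $R^{1/7}w$ near infinity. Cauchy's estimates give $R^{-1/7}\Psi_p\to w$ in $C^k(\T)$ as $R\to\infty$.

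As in \cite{EHP}, convexity can be read from the position of the zeros. By \eqref{eq:root}, $w\Psi_p'=7(p/p')\circ\Psi_p$. Differentiate again, and set $z=\Psi_p(w)$, $u_j=(1-z_j/z)^{-1}$ and $u=\frac17\sum u_j$. This gives
\[
 1+\frac{w\Psi_p''}{\Psi_p'}=7\Bigl(\frac p{p'}\Bigr)'(z)
 =\frac{\sum u_j^2}{7u^2}=1+\frac{\sum(u_j-u)^2}{7u^2}.
\]
Since $|z_j/z|<1/2$, every $u_j$ lies in the open disk of radius $2/3$ about $4/3$, and so does $u$. Hence
\[
 \sum|u_j-u|^2\le\sum|u_j-\tfrac43|^2<7\cdot\tfrac49<7|u|^2,
\]
which proves \eqref{eq:convex}.

\medskip\noindent\emph{2. Similarity.}
Let $\gamma=-7\beta=3+\alpha$ and
\[
 H_3=x^3-\alpha x^2y+\bar\alpha xy^2-y^3,\qquad
 G_4=x^4+\alpha x^3y-x^2y^2+\bar\alpha xy^3+y^4 .
\]
Expanding with $\alpha+\bar\alpha=-1$ and $\alpha\bar\alpha=2$ gives
\[
 H_3G_4=x^7-y^7,\qquad (\gamma x-\bar\gamma y)H_3+G_4=d(\alpha x^4-\bar\alpha y^4).
\]
As $d^2=-7$, these identities say that
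\[
 P(x)-Q(y)=H(x,y)\bigl(G_4+(\gamma x-\bar\gamma y)/d\bigr),\qquad H=H_3+1/d .
\]
They also show that the zeros of $H_3(\,\cdot\,,1)$ form a set $S$ of three distinct seventh roots of unity.

By \eqref{eq:root}, the roots of $P(x)=Q(\Psi_Q(w))$ are the seven distinct points $\Psi_P(\omega w)$ with $\omega^7=1$. Three of them are the roots of $H(\,\cdot\,,\Psi_Q(w))$. For large $w$ these must be the three with $\omega\in S$, because
\[
 H(\Psi_P(\omega w),\Psi_Q(w))=R^{3/7}H_3(\omega,1)w^3+O(w^2).
\]
By the identity theorem, $H(\Psi_P(\omega w),\Psi_Q(w))=0$ for all $|w|>\rho$ and $\omega\in S$. We can now factor the cubic $H$ in either variable:
\[
 \prod_{\omega\in S}\bigl(\Psi_P(z)-\Psi_P(\omega w)\bigr)
 =H(\Psi_P(z),\Psi_Q(w))
 =-\prod_{\omega\in S}\bigl(\Psi_Q(w)-\Psi_Q(\omega^{-1}z)\bigr).
\]
Apply $\Re(w\,\partial_w\log)$ and use \eqref{eq:kernel}. For $w^7\ne z^7$, and then by continuity on all of $\T\times\T$,
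\[
 \sum_{\omega\in S}\kappa_P(\omega w,z)=\sum_{\omega\in S}\kappa_Q(w,\omega^{-1}z).
\]
Thus $Tf(w)=\sum_{\omega\in S}f(\omega w)$ intertwines the operators with kernels $\kappa_P$ and $\kappa_Q$.

The map $T$ multiplies $w^n$ by $\sum_{\omega\in S}\omega^n$, which depends only on $n$ modulo seven. This sum is never zero: three unit vectors with sum zero form an equilateral triangle, and no three seventh roots of unity do. So $T$ is invertible on every $H^s(\T)$, and we take $V=U_Q^{-1}TU_P$. This map also identifies the mean-zero subspaces.

\medskip\noindent\emph{3. Exclusion of M\"obius maps.}
An equivalence of either kind would give a holomorphic M\"obius map $M$ from $\{|p|=R\}$ onto $\{|Q|=R\}$, with $p=P$ or $p=P^\#$. Neither $p$ nor $Q$ has the form $(z-z_0)^7+\text{const}$, since each has a $z^4$ term and no $z^6$ term.

The function $g=Q\circ M\circ\Psi_p$ is meromorphic on $\{|w|>\rho\}\cup\{\infty\}$ and has modulus $R$ on $\T$. By Schwarz reflection it is rational. The identity
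\[
 Q(M(z))=g\bigl((p(z)/R)^{1/7}\bigr)
\]
therefore survives analytic continuation of the root. Now $p$ has a zero of multiplicity less than seven, and a loop around it multiplies the root by a primitive seventh root of unity. Hence $g$ is a rational function of $w^7$, and $Q\circ M=h\circ p$ with $h$ rational. Comparison of degrees shows that $h$ is a M\"obius map.

It follows that $Q$ has local degree seven at $M(\infty)$, which forces $M(\infty)=\infty$. Then $h$ fixes infinity and preserves the circle of radius $R$, so it is a rotation. We have obtained
\[
 Q(\xi z+\eta)=\tau p(z),\qquad \xi\ne0,\quad|\tau|=1 .
\]
The coefficient of $z^6$ gives $\eta=0$, and the constant term determines $\tau$. If $p=P^\#$, then $\tau=-1$, and the coefficients of $z$ and $z^4$ require $\xi=-1$ and $\xi^4=-1$. This is impossible. If $p=P$, then $\tau=1$, $\xi^7=1$ and $\xi^4=\alpha/\bar\alpha$. But $\alpha/\bar\alpha$ is not a root of unity, because $\alpha/\bar\alpha+\bar\alpha/\alpha=-3/2$ is not an algebraic integer.
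\end{proof}

We turn to families in which the spectrum does determine the domain.

\section{Stable recovery of finitely many coefficients}\label{sec:class}
\subsection{The family and the theorem}
Let $m\ge1$, and let $F(w)=\sum_{n>m}f_nw^{-n}$ have real coefficients with $|f_n|\le C_Fr_*^n$, where $0<r_*<1$. For $a\in\R^m$ define
\begin{equation}\label{eq:family}
 \Psi_a(w)=w+\sum_{n=1}^ma_nw^{-n}+|a|^2F(w)=w+\sum_{n\ge1}c_n(a)w^{-n}.
\end{equation}
We write $D_a$ for the domain bounded by $\Psi_a(\T)$ and $\Lambda(a)=(\lambda_1,\dots,\lambda_m)$ for its leading positive NP eigenvalues. Coefficient sequences are measured by $\norm c_{\ell^2_s}^2=\sum n^{2s}|c_n|^2$, and compact sets by the Hausdorff distance $d_H$. The parameters will range over a convex cone
\[
 \mathcal C(v,\varepsilon,\delta)=\{tv+u:\ 0<t<\delta,\ u\perp v,\ |u|<\varepsilon t\},\qquad|v|=1 .
\]

For $x\in\R^m$, with the convention $x_n=0$ for $n>m$, let $L(x)$ be the symmetric $m\times m$ matrix
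\[
 L(x)_{jk}=\sqrt{jk}\;x_{j+k-1}.
\]
Order its eigenvalues $\mu_1(x),\dots,\mu_m(x)$ by decreasing modulus. Their elementary symmetric functions $e_k(x)$ are homogeneous polynomials in $x$. Put $\mathcal E=(e_1,\dots,e_m)$.

\begin{definition}[{\cite[Definition~3.1]{AC}}]
A unit vector $v$ is \emph{admissible} if $D\mathcal E(v)$ is invertible and $|\mu_1(v)|>\dots>|\mu_m(v)|>0$.
\end{definition}

\begin{theorem}[Uniqueness and stability {\cite[Theorem~3.2]{AC}}]\label{thm:main}
Admissible vectors with positive coordinates exist for every $m$. Given any admissible $v$ and any $F$ as above, there are $\varepsilon,\delta,c,C>0$ such that $\mathcal C=\mathcal C(v,\varepsilon,\delta)$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $a\in\mathcal C$, the domain $D_a$ is a strictly convex analytic Jordan domain with exterior map $\Psi_a$, and $\lambda_1>\dots>\lambda_m>\lambda_{m+1}$.
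\item For $a,b\in\mathcal C\cup\{0\}$,
\[
 c|a-b|\le|\Lambda(a)-\Lambda(b)|\le C|a-b| .
\]
In particular, $\Lambda(a)$ determines $D_a$ within this family.
\item For each $s\ge0$ there is $C_s$ such that, for $a,b\in\mathcal C\cup\{0\}$,
\[
 d_H(\overline{D_a},\overline{D_b})+\norm{(c_n(a)-c_n(b))_n}_{\ell_s^2}\le C_s|\Lambda(a)-\Lambda(b)| .
\]
\end{enumerate}
\end{theorem}

We first differentiate the kernel at the disk and find an admissible direction. The theorem then follows from one application of the chain rule.

\subsection{Linearisation at the disk}\label{sec:linear}
Fix $r_*<\rho<1$. The divided difference of \eqref{eq:family} is
\[
 q_a(w,z)=1-\sum_{j,k\ge1}c_{j+k-1}(a)\,w^{-j}z^{-k},
\]
and it tends to $1$ uniformly on $|w|,|z|\ge\rho$ as $a\to0$. For small $a$, therefore, $\Psi_a$ is injective on $|w|>\rho$. It also satisfies \eqref{eq:convex}, since $\Psi_a\to w$ in $C^2(\T)$.

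Let $A(a)$ be the operator on $L_0^2(\T)$ with kernel $\Re(w\,\partial_wq_a/q_a)$. By Section~\ref{sec:kernel}, its nonzero eigenvalues are the nonzero NP eigenvalues of $D_a$, with the same multiplicities. Both $q_a$ and $w\,\partial_wq_a$ are polynomials in $a$ with coefficients in $C(\T\times\T)$, and $q_0=1$. Hence $a\mapsto A(a)$ is $C^1$ in operator norm near zero, with $A(0)=0$.

Write $A_0=DA(0)$. With $w=e^{i\theta}$ and $z=e^{i\phi}$, the operator $A_0(x)$ has kernel
\[
 \Re\sum_{j,k=1}^mj\,x_{j+k-1}w^{-j}z^{-k}
 =\sum_{j,k=1}^mj\,x_{j+k-1}(\cos j\theta\cos k\phi-\sin j\theta\sin k\phi).
\]
On the functions $\sqrt k\cos k\theta$ with $k\le m$, the functions $\sqrt k\sin k\theta$ with $k\le m$, and the higher modes, it thus acts as
\begin{equation}\label{eq:linear}
 A_0(x)=\tfrac12L(x)\oplus\bigl(-\tfrac12L(x)\bigr)\oplus0 .
\end{equation}

\subsection{Admissible directions}
\begin{lemma}\label{lem:direction}
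The open positive orthant of $\R^m$ contains an admissible vector.
\end{lemma}
\begin{proof}
If $x_n=0$ for all $n>k$, then $L(x)$ is supported in its leading $k\times k$ block. That block is zero below its antidiagonal and has the entries $\sqrt{j(k+1-j)}\,x_k$ on it. Hence
\[
 e_k(x)=\pm k!\,x_k^k+(\text{terms divisible by some $x_n$ with $n>k$}).
\]
Take $x_n=t^{n!}$ and let $t\downarrow0$. Since $x_{k+1}=x_k^{k+1}$, each of the remaining terms is $o(x_k^k)$. So the matrix $(x_j\,\partial_je_k/e_k)_{j,k}$ tends to $\operatorname{diag}(1,\dots,m)$.

Consequently $D\mathcal E$ is invertible on some nonempty open subset $W$ of the orthant, and $\mathcal E(W)$ is open. The symmetric expression $\prod_j\mu_j\prod_{j<k}(\mu_j^2-\mu_k^2)^2$ is a nonzero polynomial in $e_1,\dots,e_m$, so it cannot vanish throughout $W$. At a point $x\in W$ where it is nonzero, homogeneity shows that $x/|x|$ is admissible.
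\end{proof}

\subsection{Proof of the recovery theorem}
We use one standard fact of perturbation theory \cite[Chapter~IV, Section~3 and Chapter~VII, Section~1]{Kato}. The spectrum of a bounded operator is upper semicontinuous in operator norm, and an isolated, algebraically simple eigenvalue persists as a simple eigenvalue depending analytically on the operator.

Let $\Omega$ be the set of compact operators $X$ on $L_0^2(\T)$ having algebraically simple eigenvalues $\ell_1(X),\dots,\ell_m(X)$ such that
\[
 \Re\ell_1(X)>\dots>\Re\ell_m(X)>0,
\]
with every other spectral point of real part less than $\Re\ell_m(X)$. By the fact just quoted, $\Omega$ is open among compact operators and $\ell=(\ell_1,\dots,\ell_m)$ is $C^1$ on $\Omega$. For $t>0$ we have $t\Omega=\Omega$ and $\ell(tX)=t\ell(X)$. Differentiating in $X$ gives
\begin{equation}\label{eq:homog}
 D\ell(tX)=D\ell(X).
\end{equation}

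\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:direction} is the first assertion. Let $v$ be any admissible vector. By \eqref{eq:linear}, for $x$ near $v$ we have $A_0(x)\in\Omega$ and
\[
 \ell(A_0(x))=\tfrac12\bigl(|\mu_1(x)|,\dots,|\mu_m(x)|\bigr).
\]
The signs of the $\mu_j(x)$ are constant near $v$, so $\mathcal E$ is locally a polynomial function of $\ell\circ A_0$. Since $D\mathcal E(v)$ is invertible, the chain rule shows that the $m\times m$ matrix
\[
 J=D\ell(A_0(v))\circ A_0
\]
is invertible. Let $2c$ be its least singular value.

Write $a=tv+u\in\mathcal C(v,\varepsilon,\delta)$. Because $A$ is $C^1$ and $A(0)=0$,
\[
 A(a)/t\to A_0(v),\qquad DA(a)\to A_0\qquad(\varepsilon,\delta\to0),
\]
uniformly in $a$. For small $\varepsilon$ and $\delta$ we therefore have $A(a)\in\Omega$. The NP spectrum is real, so $\Lambda(a)=\ell(A(a))$. Together with Subsection~\ref{sec:linear}, this proves (i).

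By the chain rule and \eqref{eq:homog},
\[
 D\Lambda(a)=D\ell\bigl(A(a)/t\bigr)\circ DA(a)\longrightarrow J\qquad(\varepsilon,\delta\to0),
\]
again uniformly. Fix $\varepsilon,\delta$ so that $\norm{D\Lambda-J}\le c$ on $\mathcal C$. Integration over a segment of this convex set gives
\[
 |\Lambda(a)-\Lambda(b)-J(a-b)|\le c|a-b|\qquad(a,b\in\mathcal C).
\]
The inequality extends to the vertex, since $\lambda_1\le\norm{A(a)}\to0$ as $a\to0$. This proves (ii), with $C=\norm J+c$.

Finally, $\overline{D_a}$ is the convex hull of $\Psi_a(\T)$. Comparing convex combinations with the same weights gives
\[
 d_H(\overline{D_a},\overline{D_b})\le\max_{\T}|\Psi_a-\Psi_b| .
\]
By \eqref{eq:family} and the exponential decay of $f_n$, both this maximum and the $\ell_s^2$ distance between the coefficient sequences are at most a constant, depending on $s$, times $|a-b|$. So (iii) follows from (ii).
\end{proof}

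The proof uses very little about the tail. The next statement extends \cite[Corollary~3.9]{AC}, where the coefficients are real and the dependence on $a$ is analytic.

\begin{corollary}[Complex $C^1$ tails]\label{cor:tails}
Let $0<r<1$, and let $\mathcal H$ be the Banach space of bounded holomorphic functions on $|w|>r$ that are $O(w^{-m-1})$ at infinity. Suppose that $a\mapsto F_a\in\mathcal H$ is $C^1$ near $0\in\R^m$ and vanishes there together with its derivative. Then Theorem~\ref{thm:main} holds with $F_a$ in place of $|a|^2F$.
\end{corollary}
\begin{proof}
Take $r<\rho<1$. The $n$th Laurent coefficient of $f\in\mathcal H$ is at most $\norm f r^n$ in modulus. Hence the contributions of $f$ to $q$ and $w\,\partial_wq$ on $|w|,|z|\ge\rho$, to $\Psi$ in $C^2(\T)$, and to the coefficient sequence in $\ell_s^2$ are bounded linear functions of $f$. Thus $A$ is still $C^1$, with $A(0)=0$ and the same derivative $A_0$. The geometric and Lipschitz bounds also persist, and the proof above applies unchanged.
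\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Both theorems come from the kernel \eqref{eq:kernel}. Factoring $H$ in each variable compares the kernels of the two lemniscates. Differentiating the kernel once at the disk, and rescaling, gives stable recovery.

Like the original argument, ours gives no control of $\varepsilon$, $\delta$ or $c$ as $m$ grows. Admissibility is also essential to it. If two of the $|\mu_j(v)|$ coincide, or one vanishes, then $A_0(v)\notin\Omega$, and one would have to follow clusters of eigenvalues or expand the kernel further.

\end{document}
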